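\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ku}{\Bbbk}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\VecCat}{Vec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
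\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\title[Fiber Functors and Affine Group Schemes]{Fiber Functors of Equivariantizations by Affine Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an affine group scheme over an algebraically closed field of any characteristic, acting on a tensor category $\cC$. We show that fiber functors on $\cC^G$ correspond to conjugacy classes of pairs $(H,\cM)$, where $H\subseteq G$ is a closed subgroup and $\cM$ is an $H$-equivariant central simple $\cC$-module category on which $H$ acts transitively, with nondegenerate stabilizers. Galindo, Gallego and Morales proved this for finite groups acting on finite tensor categories in characteristic zero; we remove all three restrictions. The main tool is an imprimitivity theorem for simple algebras in $\cC^G$. As applications, we classify the exact module categories over equivariantizations of finite tensor categories by finite group schemes, and we show that for finite $\cC$ and arbitrary $G$ the stabilizers have finite index in $H$. When the stabilizers are finite, this index divides $\FPdim(\cC)$.
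\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\ku$ is an algebraically closed field of arbitrary characteristic. Fiber functors on a tensor category record the ways of realizing it as the category of finite-dimensional comodules over a Hopf algebra~\cite[Section~5.4]{EGNO}. Many of the categories whose realizations one would like to know are equivariantizations $\cC^G$, and often $G$ is not a finite group. The comodules over a quantum function algebra at a root of unity form the equivariantization of $\Rep(\mathfrak u_q(\mathfrak g))$ by a semisimple algebraic group~\cite{AG,DEN}. In positive characteristic, central exact sequences of finite tensor categories lead to actions of finite group schemes, which need not be reduced~\cite{BN}.

Galindo, Gallego and Morales~\cite[Theorem~1.1]{GGM} classified the fiber functors on $\cC^G$ when $G$ is a finite group, $\cC$ is a finite tensor category, and $\operatorname{char}\ku=0$. Their data are a subgroup $H$ and an $H$-equivariant, indecomposable, exact, semisimple $\cC$-module category whose simple objects form one $H$-orbit, with nondegenerate stabilizer cocycle. Our first result needs none of the three hypotheses.

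Some of the terms must be adapted, since the module categories that occur need not be semisimple or even locally finite (Examples~\ref{ex:regular} and~\ref{ex:torus}). We call a module category \emph{central simple} if it is the category of modules over a simple ind-algebra with center $\ku$. For finite module categories this means indecomposable and exact. Simple objects are replaced by \emph{points}, which are ideals with central simple quotient. A point is \emph{nondegenerate} if that quotient is equivariantly Morita equivalent to a Galois algebra for the stabilizer. For a finite stabilizer, this is the usual nondegeneracy of a $2$-cocycle.

\begin{theorem}\label{thm:intro_main}
Let $G$ be an affine group scheme acting on a tensor category $\cC$. Isomorphism classes of fiber functors on $\cC^G$ are in bijection with conjugacy classes of pairs $(H,\cM)$, where $H\subseteq G$ is a closed subgroup scheme and $\cM$ is an $H$-equivariant $\cC$-module category, central simple over $\cC$, such that:
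\begin{enumerate}
\item $H$ acts transitively on $\cM$;
\item some point of $\cM$ is nondegenerate.
\end{enumerate}
For such a pair, all points of $\cM$ are nondegenerate and conjugate under $H(\ku)$.
\end{theorem}

This is Theorem~\ref{thm:main}; the two conditions are made precise in Definition~\ref{def:transitive}. The subgroup $H$ is, up to conjugacy, the smallest one for which the fiber functor factors through $\cC^H$. The stabilizer $K\subseteq H$ of a point plays the same role for the restriction of the fiber functor to $\Rep(G)$.

For a finite group, one finds $H$ by splitting a module category into indecomposable $\cC$-summands and taking the stabilizer of one of them~\cite{ENO,GM}. For a connected group there is nothing to permute, and another argument is needed. We prove that a central simple algebra in $\cC^G$ always has a point, that its points are conjugate, and that its modules are recovered from the quotient by one point (Theorem~\ref{thm:imprimitivity}). The key step is a flatness statement, obtained from a noncommutative form of Cramer's rule. The quotient $G/H$ is not assumed to be affine. This gives more than the rank-one case.

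\begin{theorem}\label{thm:intro_modules}
Every central simple $\cC^G$-module category is equivalent to $\cM^H$ for a pair $(H,\cM)$ with $\cM$ central simple over $\cC$, and the pair is unique up to conjugacy. If $G$ is a finite group scheme and $\cC$ is finite, this induces a bijection between equivalence classes of indecomposable exact $\cC^G$-module categories and conjugacy classes of pairs $(H,\cM)$ with $\cM$ indecomposable and exact.
\end{theorem}

This combines Theorems~\ref{thm:modules} and~\ref{thm:exact}. Our first application expresses Theorem~\ref{thm:intro_main}, for finite group schemes, in terms of simple objects. We write $H^0$ for the identity component of $H$.

\begin{theorem}\label{thm:intro_finite}
Let $G$ be a finite group scheme acting on a finite tensor category $\cC$. Fiber functors on $\cC^G$ correspond to conjugacy classes of pairs $(H,\cM)$, with $\cM$ indecomposable and exact over $\cC$, such that for a simple object $X\in\cM$ with scheme-theoretic stabilizer $K\subseteq H$:
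\begin{enumerate}
\item $H(\ku)$ acts transitively on $\Irr(\cM)$;
\item the stabilizer class $[\alpha_X]\in H^2(K,\Gm)$ is nondegenerate;
\item the projective cover of $X$ has length $[H^0:K^0]$.
\end{enumerate}
\end{theorem}

This is Theorem~\ref{thm:finite}. For a constant group, condition~(3) says that $\cM$ is semisimple, and we recover~\cite[Theorem~1.1]{GGM} in every characteristic. Our second application shows that finiteness of $\cC$ keeps $H$ close to $K$, however large $G$ is.

\begin{theorem}\label{thm:intro_index}
Let an affine group scheme $G$ act on a finite tensor category $\cC$, and let $K\subseteq H$ be the subgroups attached to a fiber functor on $\cC^G$. Then $H/K$ is a finite scheme. If $K$ is finite, then $\FPdim(\cC)$ is an integer divisible by $[H:K]$.
\end{theorem}

This is Theorem~\ref{thm:index}. We do not know whether a divisibility statement holds for infinite $K$. Nor do we list the simple Galois algebras of an infinite group; that is the case $\cC=\VecCat$, and it is open already for reductive groups~\cite{Ge26a}.

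Several special cases were known. For finite groups, Theorem~\ref{thm:intro_modules} goes back to~\cite{ENO,GM,GGM}, and Gelaki~\cite{Ge26a} treats finite groups acting on the representations of a torus. For $\cC=\VecCat$, the case of finite group schemes is in~\cite{Ge15a}. For complex algebraic groups, the support of a Hopf $2$-cocycle is constructed in~\cite[Theorem~3.1]{Ge15b}, and the equivalence of minimality with simplicity of the twisted function algebra is~\cite[Theorem~3.2]{Ge26b}. For ordinary algebras, Theorem~\ref{thm:imprimitivity} is related to the imprimitivity theorem for $\cO(G/H)$ (see~\cite{Sk}), to the structure theorems in~\cite{Bl,Et}, and to the theory of rational ideals of Moeglin--Rentschler and Lorenz (see~\cite{Lo}). The idea of dividing $\cO(G)$ by a maximal ideal comes from Picard--Vessiot theory~\cite{vdPS} and from Bezrukavnikov~\cite[Proposition~1]{Be}, who works with an exact tensor product. Tensor products of bimodules are not exact, and Lemma~\ref{lem:pure}, modeled on the commutative argument with Fitting ideals, supplies the missing flatness.

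\medskip
Section~\ref{sec:prelim} sets up module categories and actions of group schemes. Section~\ref{sec:modules} proves the imprimitivity theorem, and Section~\ref{sec:fiber} derives the classification of fiber functors from it. Section~\ref{sec:finite} contains the applications to finite tensor categories and the examples.

\section{Preliminaries}\label{sec:prelim}

Our terminology for tensor categories is that of~\cite{EGNO}; they are locally finite but not necessarily finite. By a subgroup we mean a closed subgroup scheme.

\subsection{Tensor categories and their module categories}

We write $\hC$ for the ind-completion of a tensor category $\cC$, and $\Vect$ for that of $\VecCat$. A \emph{$\cC$-module category} is a $\ku$-linear Grothendieck category with an action of $\cC$ that is exact in each variable. The action extends to $\hC$, and module functors are required to preserve colimits. A finite module category is identified with its ind-completion. A category has \emph{rank one} if it is equivalent to $\Vect$.

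For an algebra $B$ in $\hC$, let $\Mod_\cC(B)$ be the module category of right $B$-modules in $\hC$. Its module endofunctors are the $B$-bimodules. Ideals are two-sided, and the \emph{center} of $B$ is its ring of bimodule endomorphisms, a subring of $\Hom(\one,B)$.

\begin{definition}
An algebra $B\ne0$ is \emph{simple} if its only ideals are $0$ and $B$, and \emph{central simple} if in addition its center is $\ku$. A module category is \emph{central simple} if it is equivalent to $\Mod_\cC(B)$ for such a $B$.
\end{definition}

These are conditions on the identity functor of $\Mod_\cC(B)$, so they do not depend on the choice of $B$. No finiteness is imposed on $B$.

\begin{theorem}[Coulembier--Stroi\'nski--Zorman~\cite{CSZ}]\label{thm:csz}
An algebra in a finite tensor category has an exact module category if and only if it is a finite product of simple algebras.
\end{theorem}

A finite module category over a finite tensor category $\cC$ has the form $\Mod_\cC(B)$ with $B\in\cC$~\cite[Section~7.10]{EGNO}. Hence it is central simple if and only if it is indecomposable and exact.

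\begin{lemma}\label{lem:ideals}
Let $S$ be a simple algebra in $\hC$. Its center $L$ is a field. For a commutative $L$-algebra $\Lambda$, the center of $S\ot_L\Lambda$ is $\Lambda$, and the ideals of $S\ot_L\Lambda$ are the objects $S\ot_LJ$ with $J$ an ideal of $\Lambda$.
\end{lemma}

\begin{proof}
The center is commutative, and it is a division ring by Schur's lemma. As an $S$-bimodule, $S\ot_L\Lambda$ is a direct sum of copies of the simple bimodule $S$. Thus the bimodule maps $S\to S\ot_L\Lambda$ are the elements of $\Lambda$, and the subbimodules correspond to the $L$-subspaces of $\Lambda$.
\end{proof}

\subsection{Equivariant tensor categories and their module categories}

For a commutative $\ku$-algebra $\Lambda$, let $\cM_\Lambda$ be the category of $\Lambda$-modules in $\cM$. An \emph{action} of an affine group scheme $G$ on $\cM$ consists of $\Lambda$-linear actions of the groups $G(\Lambda)$ on the categories $\cM_\Lambda$, compatible with extension of scalars. An action on a tensor category $\cC$ is a monoidal action on $\hC$. Equivariant objects and equivariant $\cC$-module categories are defined by imposing the usual definitions over every $\Lambda$, compatibly with extension of scalars; see~\cite{AG,Ga} and~\cite[Section~2.2]{DEN}.

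The equivariant objects of finite length form a tensor category $\cC^G$. It contains $\Rep(G)$ as a central subcategory. We regard $\cO(G)$ as a central commutative ind-algebra in $\cC^G$ through left translations, so that $G$ acts on this algebra by right translations. We write $\underline{\cO(G)}$ for the same algebra with the trivial equivariant structure. The map $f\ot f'\mapsto ff'_{(1)}\ot f'_{(2)}$ is an isomorphism of algebras
\begin{equation}\label{eq:galois}
\cO(G)\ot\cO(G)\xrightarrow{\ \sim\ }\cO(G)\ot\underline{\cO(G)}.
\end{equation}

We use de-equivariantization in the following standard form.

\begin{proposition}\label{prop:descent}
Let $\cM$ be a $G$-equivariant $\cC$-module category.
\begin{enumerate}
\item The forgetful functor $U:\cM^G\to\cM$ is exact and faithful. Its right adjoint $I_G$ is exact and faithful and preserves colimits. For $X\in\hC$ and $N\in\cM^G$, we have $I_G(X\ot UN)\cong I_G(X)\ot N$, and $I_G(\one)=\cO(G)$.
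\item The functor $I_G$ identifies $\cM$ with the category of $\cO(G)$-modules in $\cM^G$, on which $G$ acts through right translations. This construction and $\cM\mapsto\cM^G$ are inverse equivalences between $\cC^G$-module categories and $G$-equivariant $\cC$-module categories.
\item The category $\hC^G$ is the ind-completion of $\cC^G$.
\end{enumerate}
\end{proposition}

\begin{proof}
The references above treat algebraic groups, and the argument does not use finite type. The universal element $g\in G(\cO(G))$ defines a comonad $M\mapsto g_*(M\ot\cO(G))$ on $\cM$, whose comodules are the equivariant objects. It is exact and faithful and preserves colimits, and $I_G$ is the cofree comodule functor. The equivariant structure of $N$ gives the isomorphism in~(1). By Beck's theorem $I_G$ is monadic, with monad $\cO(G)\ot-$. Conversely, on any $\cC^G$-module category $\cN$ the functor $\cO(G)\ot-$ is exact and faithful. Beck's theorem and~\eqref{eq:galois} then identify $\cN$ with the category of equivariant $\cO(G)$-modules in $\cN$. Finally, the comonad is exact and commutes with directed unions, so every equivariant object of $\hC$ is the union of its equivariant subobjects of finite length.
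\end{proof}

In particular, $\hC$ is monoidally equivalent to the category of $\cO(G)$-modules in $\hC^G$. For $H\subseteq G$, an $H$-equivariant structure on such a module is a compatible $\cO(H)$-coaction, and
\begin{equation}\label{eq:restriction}
I_H(X)\cong\cO(H)\ot_{\cO(G)}I_G(X)\qquad\text{in }\hC^H.
\end{equation}
If $H$ is normal, then $G/H$ acts on $\cC^H$ with equivariantization $\cC^G$, so $\hC^H$ is the category of $\cO(G/H)$-modules in $\hC^G$.

\begin{definition}
A \emph{pair} $(H,\cM)$ consists of a subgroup $H\subseteq G$ and an $H$-equivariant $\cC$-module category $\cM$. Two pairs $(H,\cM)$ and $(H',\cM')$ are \emph{conjugate} if, for some $g\in G(\ku)$, we have $H'=gHg^{-1}$ and $\cM'$ is equivariantly equivalent to the transport ${}^g\cM$ of $\cM$ along $g$.
\end{definition}

The category $\cM^H$ is a $\cC^G$-module category by restriction along $\cC^G\to\cC^H$. Conjugate pairs give equivalent module categories, through the isomorphisms $g_*(Y)\cong Y$ for $Y\in\cC^G$. If $B$ is an algebra in $\hC^H$, then $\cM=\Mod_\cC(B)$ is $H$-equivariant and $\cM^H=\Mod_{\cC^H}(B)$.

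\section{Module categories over \texorpdfstring{$\cC^G$}{CG}}\label{sec:modules}

In this section $\cD=\cC^G$, $\cO=\cO(G)$, and $B$ is a central simple algebra in $\hD$. Put
\[
E=I_GU(B)=\cO\ot B.
\]
By Proposition~\ref{prop:descent}, the ideals of $B$ in $\hC$ correspond to the ideals of $E$ in $\hD$, and we use the same letter $\fp$ for both. The algebras $B/\fp\in\hC$ and $E/\fp\in\hD$ have the same ideals and the same center, and $\Mod_\cC(B/\fp)=\Mod_\cD(E/\fp)$.

We call $\fp$ a \emph{point} of $B$ if this quotient is central simple. The group $G$ acts on $E$ by right translations, through a coaction $\delta:E\to E\ot\underline\cO$. The \emph{stabilizer} of $\fp$ is the subgroup whose $\Lambda$-points are the $g\in G(\Lambda)$ with $g(\fp\ot\Lambda)=\fp\ot\Lambda$.

\begin{theorem}\label{thm:imprimitivity}
Let $B$ be a central simple algebra in $\hC^G$.
\begin{enumerate}
\item $B$ has a point, and $G(\ku)$ acts transitively on its points.
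\item If $\fp$ is a point with stabilizer $H$, then $N\mapsto N/N\fp$ is an equivalence of $\cC^G$-module categories
\[
\Mod_{\cC^G}(B)\xrightarrow{\ \sim\ }\Mod_{\cC^H}(B/\fp).
\]
In particular, $B\cong\Ind_H^G(B/\fp):=(E/\fp)^H$.
\end{enumerate}
\end{theorem}

\subsection{Flatness}

\begin{lemma}\label{lem:pure}
Let $M\subseteq E$ be a $B$-subbimodule in $\hD$. For every $N\in\Mod_\cD(B)$, the morphism $N\ot_BM\to N\ot_BE$ is a monomorphism.
\end{lemma}

\begin{proof}
Write $\cO$ as the directed union of its finite-dimensional subrepresentations $V$. Directed colimits are exact, so it suffices to show that $N\ot_BM\to N\ot_B(V\ot B)$ is a monomorphism when $M\subseteq V\ot B$. All tensor products of bimodules below are over $B$.

For $r\ge0$, the composite $M^{\ot r}\to V^{\ot r}\ot B\to\wedge^rV\ot B$ gives a bimodule morphism $(\wedge^rV)^*\ot M^{\ot r}\to B$ in $\hD$. Its image $\mathfrak f_r$ is an ideal, hence equal to $0$ or $B$. We have $\mathfrak f_0=B$, and $\mathfrak f_r=0$ for $r>n=\dim V$. Choose $r$ with $\mathfrak f_r=B$ and $\mathfrak f_{r+1}=0$.

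Now apply $U$, which is exact, faithful and monoidal. In $\hC$, a basis of $V$ identifies $V\ot B$ with $B^n$. Let $x_1,\dots,x_n:M\to B$ be the coordinates of the inclusion $\iota:M\to B^n$; they are bimodule morphisms. For $\mathbf j=(j_1,\dots,j_r)$ put
\[
d_{\mathbf j}=\sum_{\sigma\in\mathfrak S_r}\sgn(\sigma)\,
x_{j_{\sigma(1)}}\ot\cdots\ot x_{j_{\sigma(r)}}:M^{\ot r}\longrightarrow B.
\]
The images of the $d_{\mathbf j}$ sum to $\mathfrak f_r=B$, while $d_{(j,\mathbf j)}=0$ for every $j$. Expanding $d_{(j,\mathbf j)}$ according to the position of $x_j$ gives
\[
x_j\circ\sum_{i=0}^r\sum_{\sigma\in\mathfrak S_r}(-1)^i\sgn(\sigma)\,\phi_{i,\sigma}=0,
\]
where $\phi_{i,\sigma}:M^{\ot(r+1)}\to M$ is the morphism
\[
\phi_{i,\sigma}=x_{j_{\sigma(1)}}\ot\cdots\ot x_{j_{\sigma(i)}}\ot\id_M\ot\,
x_{j_{\sigma(i+1)}}\ot\cdots\ot x_{j_{\sigma(r)}}.
\]
The $x_j$ have zero common kernel, so the double sum vanishes. Its terms with $i=0$ add up to $\id_M\ot\, d_{\mathbf j}$, and every other term applies a coordinate to the first factor. Therefore $\id_M\ot\, d_{\mathbf j}$ factors through
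\[
\iota\ot\id:M\ot M^{\ot r}\longrightarrow B^n\ot M^{\ot r}.
\]
Let $N_0$ be the kernel of $\id_N\ot\,\iota$, a right submodule of $N\ot_BM$. The factorization shows that $N_0$ is annihilated by the image of each $d_{\mathbf j}$. Hence $N_0=N_0\mathfrak f_r=0$.
\end{proof}

\begin{lemma}\label{lem:flat}
If $\fp\subset E$ is a proper ideal and $S=E/\fp$, then $-\ot_BS$ is exact and faithful on $\Mod_\cD(B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pure}, the sequence
\[
0\to N\ot_B\fp\to N\ot_BE\to N\ot_BS\to0
\]
is exact for every $N$. The middle term $N\ot\cO$ is an exact functor of $N$. The left term is right exact and is a subfunctor of the middle one, so it is exact. By the nine lemma, so is the right term. Since $B$ is simple, $\fp\cap B=0$. Lemma~\ref{lem:pure} applied to $M=\fp\oplus B$ shows that $N\to N\ot_BS$ is a monomorphism, which gives faithfulness.
\end{proof}

\subsection{Points and their stabilizers}

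Let $\fp,\fp'$ be ideals of $E$, with quotients $S,S'$. Since $\cO$ is central, $S\ot_BS'$ is an algebra. It is the quotient of $E\ot_BE=\cO\ot\cO\ot B$ by the ideal generated by $\fp$ in the first copy of $E$ and $\fp'$ in the second.

\begin{lemma}\label{lem:transporter}
Suppose that $S$ is simple with center $L$, and that $S'\ne0$. There is a nonempty closed subscheme $T\subseteq G_L$ such that $\delta$ induces an isomorphism of algebras
\[
S\ot_BS'\cong S\ot_L\cO(T).
\]
If $\fp$ and $\fp'$ are points, then
$T(\Lambda)=\{g\in G(\Lambda)\mid g(\fp'\ot\Lambda)=\fp\ot\Lambda\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:galois}, there is an algebra isomorphism $E\ot_BE\cong E\ot\underline\cO$ that is the inclusion on the first copy of $E$ and $\delta$ on the second. It identifies $S\ot_BS'$ with the quotient of $S\ot\underline\cO=S\ot_L\cO(G_L)$ by the ideal generated by the image of $\delta(\fp')$. By Lemma~\ref{lem:ideals}, this ideal comes from an ideal of $\cO(G_L)$, which defines $T$. Lemma~\ref{lem:flat} gives $S\ot_BS'\ne0$, so $T$ is nonempty.

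Let $\fp,\fp'$ be points. By construction, $g\in G(\Lambda)$ lies in $T(\Lambda)$ exactly when $g(\fp'\ot\Lambda)\subseteq\fp\ot\Lambda$. In that case $g$ induces a $\Lambda$-linear epimorphism of algebras $S'\ot\Lambda\to S\ot\Lambda$. Its kernel is $S'\ot J$ for an ideal $J\subseteq\Lambda$. As $J$ annihilates $S\ot\Lambda$, we get $J=0$, and the inclusion is an equality.
\end{proof}

\begin{lemma}\label{lem:existence}
The algebra $B$ has a point.
\end{lemma}

\begin{proof}
Assume first that $G$ is of finite type. By Zorn's lemma $E$ has a maximal ideal $\fp$. Let $L$ be the center of $S=E/\fp$. Since $B$ is a simple bimodule with endomorphism ring $\ku$, the evaluation map $L\ot B\to S$ is a monomorphism. By Lemma~\ref{lem:flat}, so is $L\ot S\to S\ot_BS$. We obtain an injective ring homomorphism
\[
L\ot_\ku L\longrightarrow\Hom(\one,S\ot_BS).
\]
Its image is central, because $S\ot_BS$ is generated by either copy of $S$ together with the other, central, copy of $\cO$. By Lemmas~\ref{lem:ideals} and~\ref{lem:transporter}, $L\ot_\ku L$ thus embeds in $\cO(T)$, which is a finitely generated algebra over $L\ot1$.

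Suppose that $t\in L\setminus\ku$. Then $t$ is transcendental over $\ku$, so $1\ot t$ defines a dominant morphism $T\to\mathbb A^1_L$. By Chevalley's constructibility theorem its image misses only finitely many points, so it contains some $c\in\ku$. But $1\ot(t-c)$ is invertible, a contradiction. Hence $L=\ku$ and $\fp$ is a point.

For general $G$, consider the set of all $(G',\mathfrak q)$, where $G'\subseteq G$ is normal and $\mathfrak q$ is an ideal of $\cO(G/G')\ot B$ with central simple quotient. It contains $(G,0)$. Order it by simultaneous inclusion of the algebras $\cO(G/G')$ and of the ideals. Along a chain, the maps between the simple quotients are monomorphisms. Their union is central simple: a nonzero ideal meets one of them, and a central element lies in one of them. Thus every chain has an upper bound, and there is a maximal element $(G',\mathfrak q)$.

If $G'\ne1$, choose a finite-dimensional representation of $G$ on which $G'$ acts nontrivially, and let $G''$ be the kernel of this action of $G'$. Then $G''$ is normal in $G$, and $G'/G''$ is of finite type. Apply the first case to the action of $G'/G''$ on $\cC^{G''}$ and to the central simple algebra $B/\mathfrak q$ in $\hC^{G'}$. This produces a larger element $(G'',\mathfrak q')$, which is impossible. So $G'=1$ and $\mathfrak q$ is a point.
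\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imprimitivity}]
Points exist by Lemma~\ref{lem:existence}. For two points $\fp,\fp'$, the scheme $T$ of Lemma~\ref{lem:transporter} is a torsor under the stabilizer $H$ of $\fp$. Every torsor under an affine group scheme over an algebraically closed field has a rational point~\cite[Theorem~1.1]{Wi}. This proves~(1).

For $\fp'=\fp$ we have $T=H$, and Lemma~\ref{lem:transporter} says that
\begin{equation}\label{eq:can}
S\ot_BS\longrightarrow S\ot\underline{\cO(H)},\qquad s\ot s'\longmapsto ss'_{(0)}\ot s'_{(1)},
\end{equation}
is an isomorphism. By Lemma~\ref{lem:flat} and Beck's theorem, the $\cD$-module functor $-\ot_BS$ identifies $\Mod_\cD(B)$ with the category of comodules over the comonad $M\mapsto M\ot_BS$ on $\Mod_\cD(S)$. By~\eqref{eq:can}, this comonad is $M\mapsto M\ot\underline{\cO(H)}$, with the diagonal $S$-action and the coproduct of $\cO(H)$. Its comodules are the $H$-equivariant objects of $\Mod_\cD(S)=\Mod_\cC(B/\fp)$. Under this last identification, $N\ot_BS$ is $N/N\fp$. The inverse equivalence takes $H$-invariants, so $B\cong S^H$.
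\end{proof}

\subsection{Classification of central simple module categories}

\begin{theorem}\label{thm:modules}
Let $\cN$ be a central simple $\cC^G$-module category. There is a pair $(H,\cM)$, unique up to conjugacy, such that $\cM$ is central simple over $\cC$ and $\cN\simeq\cM^H$ as $\cC^G$-module categories.
\end{theorem}

\begin{proof}
Write $\cN=\Mod_\cD(B)$. By Theorem~\ref{thm:imprimitivity}, each point $\fp$ gives such a pair $(\St_G(\fp),\Mod_\cC(B/\fp))$, and the pairs obtained in this way are conjugate. It remains to show that every pair $(H,\cM)$ as in the statement comes from a point.

Transport the $\cC^H$-action from $\cM^H$ to $\cN$. A rational $H$-module $W$ is central in $\hC^H$, so it acts on $\cN$ by a $\cD$-module endofunctor, that is, by a $B$-bimodule $\Psi(W)$. The functor $\Psi$ is exact, faithful and monoidal, and it preserves colimits. It sends the restriction of $\cO$ to $E$, compatibly with right translations by $G$.

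Let $\mathfrak a\subset\cO$ be the ideal of $H$. Then $\fp=\Psi(\mathfrak a)$ is an ideal of $E$, with $E/\fp=\Psi(\cO(H))$. Since $\Psi$ is exact and faithful, an element of $G(\Lambda)$ preserves $\fp\ot\Lambda$ if and only if it preserves $\mathfrak a\ot\Lambda$. So the stabilizer of $\fp$ is $H$. Proposition~\ref{prop:descent}, applied to $H$, gives
\[
\cM\simeq\{\cO(H)\text{-modules in }\cN\}=\Mod_\cD(E/\fp)=\Mod_\cC(B/\fp).
\]
The $H$-actions on both sides come from right translations, and the $\cC$-actions agree by~\eqref{eq:restriction}. This is therefore an equivalence of $H$-equivariant $\cC$-module categories. As $\cM$ is central simple, $\fp$ is a point.
\end{proof}

\section{Fiber functors for \texorpdfstring{$\cC^G$}{CG}}\label{sec:fiber}

\subsection{Fiber functors as central simple module categories}

Fiber functors on a tensor category $\cD$, up to isomorphism, are the same as $\cD$-module structures on $\Vect$, up to equivalence. Indeed, such a structure is an exact monoidal functor $\cD\to\Vect$, and by rigidity this functor is faithful and has finite-dimensional values.

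\begin{lemma}\label{lem:rank_one_simple}
A $\cD$-module category of rank one is central simple. It is equivalent to $\Mod_\cD(B)$ for an algebra $B$ that is a simple object of $\Mod_\cD(B)$.
\end{lemma}

\begin{proof}
Let $F:\hD\to\Vect$ be the extension of the fiber functor, and let $F^r$ be its right adjoint. Since $F$ preserves finite length, $F^r$ preserves direct sums. Hence $F^r(V)=V\ot B$ with $B=F^r(\ku)\ne0$, so $F^r$ is exact and faithful and preserves colimits. By rigidity it is a module functor. Beck's theorem gives $\Vect\simeq\Mod_\cD(B)$, with $\ku$ sent to $B$. Thus $B$ is simple with endomorphism ring $\ku$ already as a right module.
\end{proof}

\subsection{Rank-one equivariantizations}

Let $K$ be an affine group scheme. A \emph{$K$-algebra} is a $\ku$-algebra with a rational action of $K$. A $K$-algebra $\Gamma$ is \emph{Galois} if $\Gamma^K=\ku$ and the canonical map $\Gamma\ot\Gamma\to\Gamma\ot\cO(K)$ is bijective. The twists $\cO(K)_J$ of the function algebra by Hopf $2$-cocycles are examples. By Schneider's theorem~\cite[Theorem~I]{Sch}, $\Gamma$ is Galois if and only if $V\mapsto V\ot\Gamma$ is an equivalence $\Vect\to\Mod(\Gamma)^K$.

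\begin{definition}\label{def:transitive}
An action of $H$ on a category $\cM$ is \emph{transitive} if $\cM$ is equivariantly equivalent to $\Mod(R)$ for an $H$-algebra $R\ne0$ whose only $H$-stable ideals are $0$ and $R$.

A \emph{point} of $\cM$ is then an ideal $\fp\subset R$ with $R/\fp$ central simple. Its stabilizer $K\subseteq H$ acts on $\cM_\fp=\Mod(R/\fp)$. The point is \emph{nondegenerate} if $\cM_\fp$ is equivariantly equivalent to $\Mod(\Gamma)$ for a Galois $K$-algebra $\Gamma$.
\end{definition}

Ideals of $R$ are the subobjects of the identity among the colimit-preserving endofunctors of $\cM$. These notions therefore do not depend on the choice of $R$.

\begin{proposition}\label{prop:rank_one}
Let $H$ act on a category $\cM$. Then $\cM^H$ has rank one if and only if the action is transitive and some point is nondegenerate. In that case all points are nondegenerate and conjugate under $H(\ku)$, and $\cM^H\simeq(\cM_\fp)^K$ as $\Rep(H)$-module categories for each point $\fp$ with stabilizer $K$.
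\end{proposition}

\begin{proof}
Suppose that $\cM^H$ has rank one. By Lemma~\ref{lem:rank_one_simple} and Proposition~\ref{prop:descent}, $\cM\simeq\Mod(R)$ for an algebra $R$ that is central simple in the ind-completion of $\Rep(H)$. Moreover $R$ is the simple object of $\Mod(R)^H$, so $R$ is Galois. In particular the action is transitive. Theorem~\ref{thm:imprimitivity}, for $\cC=\VecCat$, shows that points exist and are conjugate, and that $\cM^H\simeq(\cM_\fp)^K$. So $(\cM_\fp)^K$ has rank one, and the first part of the argument, applied to $K$, shows that $\fp$ is nondegenerate.

Conversely, let the action be transitive and let $\fp$ be a nondegenerate point. The $H$-invariant central elements of $R$ form a field, which embeds in the center $\ku$ of $R/\fp$. Hence Theorem~\ref{thm:imprimitivity} applies to $R$, and $\cM^H\simeq(\cM_\fp)^K\simeq\Mod(\Gamma)^K\simeq\Vect$.
\end{proof}

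\subsection{Classification of fiber functors}

\begin{theorem}\label{thm:main}
Let an affine group scheme $G$ act on a tensor category $\cC$. The assignment $(H,\cM)\mapsto\cM^H$ induces a bijection onto the isomorphism classes of fiber functors on $\cC^G$ from the conjugacy classes of pairs such that:
\begin{enumerate}
\item $\cM$ is central simple over $\cC$;
\item $H$ acts transitively on $\cM$;
\item some, equivalently every, point of $\cM$ is nondegenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rank_one_simple} and Theorem~\ref{thm:modules}, rank-one $\cC^G$-module categories correspond bijectively to conjugacy classes of pairs that satisfy~(1) and for which $\cM^H$ has rank one. By Proposition~\ref{prop:rank_one}, the latter condition is equivalent to~(2) and~(3).
\end{proof}

\begin{corollary}\label{cor:support}
Let $F$ be the fiber functor attached to $(H,\cM)$, let $K$ be the stabilizer of a point of $\cM$, and let $G'\subseteq G$. Then $F$ factors through a fiber functor on $\cC^{G'}$ if and only if $G'$ contains a conjugate of $H$. The restriction $F|_{\Rep(G)}$ factors through a fiber functor on $\Rep(G')$ if and only if $G'$ contains a conjugate of $K$.
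\end{corollary}

\begin{proof}
By construction $F$ factors through $\cC^H$, and hence through $\cC^{G'}$ whenever $G'$ contains a conjugate of $H$. Conversely, a fiber functor on $\cC^{G'}$ comes from a pair $(H',\cM')$ with $H'\subseteq G'$. If it restricts to $F$, then $H'$ is conjugate to $H$ by Theorem~\ref{thm:main}. The second assertion is the case $\cC=\VecCat$ of the first, because $F|_{\Rep(G)}$ is attached to $(K,\cM_\fp)$ by Proposition~\ref{prop:rank_one}.
\end{proof}

\section{Equivariantizations of finite tensor categories}\label{sec:finite}

From now on $\cC$ is finite, except in Example~\ref{ex:torus}.

\subsection{Finite group schemes}

\begin{theorem}\label{thm:exact}
Let $G$ be a finite group scheme. Then $(H,\cM)\mapsto\cM^H$ induces a bijection from conjugacy classes of pairs with $\cM$ indecomposable and exact over $\cC$ to equivalence classes of indecomposable exact $\cC^G$-module categories.
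\end{theorem}

\begin{proof}
An indecomposable exact $\cC^G$-module category is $\Mod_{\cC^G}(B)$ for a simple algebra $B$ of finite length. For a point $\fp$, the algebra $B/\fp$ is simple and of finite length, so $\Mod_\cC(B/\fp)$ is indecomposable and exact by Theorem~\ref{thm:csz}. In view of Theorem~\ref{thm:modules}, it remains to show that $\cM^H$ is indecomposable and exact whenever $\cM$ is.

The category $\cM^H$ is finite, so $\cM^H=\Mod_{\cC^G}(B)$ with $B\in\cC^G$. Let $J\subset B$ be a proper ideal, and regard $B$ and $N=B/J$ as objects of $\cM^H$. Since $\cM$ is indecomposable and exact, $UB$ is a quotient of $X\ot UN$ for some $X\in\cC$. Hence $B\subseteq I_HU(B)$ is a subquotient of $I_H(X)\ot N$, which is a quotient of $I_G(X)\ot N$ by~\eqref{eq:restriction}. The last object is annihilated by $J$, so $J=0$. Thus $B$ is simple, and Theorem~\ref{thm:csz} applies.
\end{proof}

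Let a finite group scheme $H$ act on a finite category $\cM$. Then $\cM^H$ is a finite $\Rep(H)$-module category, so $\cM\simeq\Mod(R)$ for a finite-dimensional $H$-algebra $R$. The ideals with central simple quotient are the annihilators $\fp$ of the simple modules $X$, and $R/\fp$ is a matrix algebra.

The stabilizer $K$ of $\fp$ acts on this matrix algebra, hence projectively on $X$. Line bundles on the finite scheme $K$ are trivial, so this projective action has a class $[\alpha_X]\in H^2(K,\Gm)$. We call $[\alpha_X]$ \emph{nondegenerate} if its twisted group algebra is simple. The category $(\cM_\fp)^K$ is the module category of that algebra, so this is equivalent to nondegeneracy of the point $\fp$.

\begin{theorem}\label{thm:finite}
Let $G$ be a finite group scheme. Fiber functors on $\cC^G$ are in bijection with conjugacy classes of pairs $(H,\cM)$, with $\cM$ indecomposable and exact over $\cC$, such that for some, equivalently every, simple $X\in\cM$, with stabilizer $K$:
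\begin{enumerate}
\item $H(\ku)$ acts transitively on $\Irr(\cM)$;
\item $[\alpha_X]\in H^2(K,\Gm)$ is nondegenerate;
\item the projective cover $P_X$ has length $[H^0:K^0]$.
\end{enumerate}
For such a pair, $\cM\simeq\Coh(H/K)$ as an abelian category.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:exact}, we must compare (1) and~(3) with transitivity of the action. Transitivity implies~(1), by Theorem~\ref{thm:imprimitivity}. So assume~(1), and let $J$ be the largest $H$-stable ideal contained in the annihilator $\fp$ of $X$. A proper $H$-stable ideal lies in some maximal ideal, hence in $\fp$ by~(1), hence in $J$. Thus $R/J$ has no nonzero proper $H$-stable ideal, and the action is transitive if and only if $J=0$.

By Theorem~\ref{thm:imprimitivity}, $R/J\cong(\cO(H)\ot R/\fp)^K$. This algebra over $\cO(H/K)$ becomes a matrix algebra after the faithfully flat base change $H\to H/K$, so it is an Azumaya algebra. Now $\cO(H/K)$ is a product of local algebras of dimension $[H^0:K^0]$ with residue field $\ku$, and Azumaya algebras over these are matrix algebras. Hence $R/J$ is Morita equivalent to $\cO(H/K)$. The projective cover of $X$ over $R/J$ is $P_X/P_XJ$, which therefore has length $[H^0:K^0]$. So (3) holds if and only if $P_XJ=0$. By~(1), this is equivalent to $J=0$.
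\end{proof}

\subsection{The index of the stabilizer}

\begin{theorem}\label{thm:index}
Let $G$ be any affine group scheme acting on the finite tensor category $\cC$. Let $(H,\cM)$ define a fiber functor on $\cC^G$, and let $K$ be the stabilizer of a point of $\cM$.
\begin{enumerate}
\item The scheme $H/K$ is finite.
\item If $K$ is finite, then $\cC$ is integral, $\cM$ is finite, and for every simple $X\in\cM$,
\[
\FPdim(\cC)=[H:K]\cdot\FPdim\underline{\End}(X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the fiber functor on $\cC^H$ given by $\cM^H$. By Proposition~\ref{prop:descent}, $\cM$ is the category of left modules over the $H$-algebra $R=F(\cO(H))$. Let $R_0=R/\fp$ be the quotient by the chosen point. Since $UI_H(Z)\to Z$ is an epimorphism for all $Z\in\cC$, we can choose $Y\in\cC^H$ such that a projective generator of $\cC$ is a subquotient of $UY$. Put $n=\dim F(Y)$.

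(1) The object $UY\ot R_0\in\cM$ is the space $F(Y)\ot R_0$, on which $R$ acts through the half-braiding $R\ot F(Y)\cong F(Y)\ot R$. This action commutes with right multiplication by $R_0$, and the half-braiding commutes with right translations. We obtain a $K$-equivariant homomorphism
\[
\theta:R\longrightarrow\End(F(Y))\ot R_0,
\]
where $K$ acts trivially on $F(Y)$.

We claim that $\theta$ is injective. Let $a\in\ker\theta$. The objects of $\cM$ annihilated by $a$ are closed under subquotients, sums and products. By the choice of $Y$, they include $Z\ot R_0$ for every $Z\in\cC$. Write $\cM\simeq\Mod_\cC(B)$ with $B$ simple, and let $M$ be the $B$-module corresponding to $R_0$. Each morphism $Z\to M$ with $Z\in\cC$ gives, by adjunction, a module morphism $B\to Z^\vee\ot M$, where $Z^\vee$ is the appropriate dual. The common kernel of these morphisms is the annihilator of $M$, a proper ideal, hence zero. So $B$ embeds in a product of objects $Z^\vee\ot M$. For $Z'\in\cC$, the functor $Z'\ot-$ preserves monomorphisms and products, so $a$ annihilates $Z'\ot B$. These objects generate $\cM$, and therefore $a=0$.

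Let $\chi$ be a character of $K$. The equivalence $\cM^H\simeq(\cM_\fp)^K$ sends $R$ to $R_0$, so $R_0$ is the simple object of the rank-one category $(\cM_\fp)^K$. The object $\chi\ot R_0$ is simple too, and hence $(\chi\ot R_0)^K$ is one-dimensional. By exactness of $F$ and injectivity of $\theta$,
\[
\dim F(\Ind_K^H\chi)=\dim(\chi\ot R)^K\le n^2.
\]
If $W\subseteq\Ind_K^H\chi$ is a subrepresentation of finite dimension $e$, then $\ku[\mathfrak S_e]$ embeds in $\End_H(W^{\ot e})$, and so in $\End(F(W)^{\ot e})$. Thus $e!\le n^{4e}$, which forces $e\le3n^4$. We conclude that
\begin{equation}\label{eq:bound}
\dim\Ind_K^H\chi\le3n^4\qquad\text{for every character $\chi$ of $K$.}
\end{equation}

Let $\overline H$ be a quotient of $H$ of finite type, and let $\overline K$ be the image of $K$. The bound~\eqref{eq:bound} is inherited by $\overline K\subseteq\overline H$. By Chevalley's theorem on stabilizers of lines, $\overline H/\overline K$ embeds in a projective space, with $\cO(1)$ associated with a character $\chi$ of $\overline K$~\cite[Chapters~4 and~7]{Mi}. The sections of $\cO(m)$ form $\Ind_{\overline K}^{\overline H}\chi^m$, and for large $m$ they separate any given finite set of points. So $\overline H/\overline K$ is finite, and its order is at most $3n^4$, by the case $\chi=1$. The subgroup $K$ is the intersection of the preimages of the groups $\overline K$. These preimages form a directed family of bounded index, so one of them equals $K$. This proves~(1).

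(2) Now $H$ is finite by~(1), so $R$ is finite-dimensional. Thus $\cM$ is finite and central simple, hence indecomposable and exact, and Theorem~\ref{thm:finite} applies. The function $d(M)=\FPdim\underline{\Hom}(X,M)$ is additive, is positive on simple objects, and satisfies $d(Z\ot M)=\FPdim(Z)d(M)$. The matrix of $UY$ on the Grothendieck group of $\cM$ has positive entries and commutes with $H(\ku)$. By the Frobenius--Perron theorem its positive left eigenvector $d$ is $H(\ku)$-invariant. So $d$ takes the same value $m=\FPdim\underline{\End}(X)$ on all simple objects. It follows that the length satisfies
\[
\ell(Z\ot M)=\FPdim(Z)\,\ell(M),
\]
and in particular $\cC$ is integral.

Let $Z_i$ and $X_j$ be the simple objects of $\cC$ and $\cM$, with projective covers $Q_i$ and $P_j$. The object $Q_i\ot X$ is projective, and it contains $P_j$ with multiplicity $\dim\Hom(Q_i\ot X,X_j)=[\underline{\Hom}(X,X_j):Z_i]$. Therefore
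\[
\sum_i\FPdim(Z_i)\,[Q_i\ot X]=\sum_jd(X_j)\,[P_j]=m\sum_j[P_j].
\]
Take lengths. The left side gives $\FPdim(\cC)$. Since $\cM\simeq\Coh(H/K)$, the right side gives $m[H:K]$.
\end{proof}

\begin{corollary}
Let $G$ be a finite group scheme. Assume either that $\FPdim(\cC)$ is an integer prime to $|G|$, or that $G$ is infinitesimal and $\cC$ is semisimple. Then fiber functors on $\cC^G$ correspond to conjugacy classes of pairs $(H,\cM)$ in which $\cM$ has rank one and its class in $H^2(H,\Gm)$ is nondegenerate. In particular, $\cC^G$ has a fiber functor if and only if $\cC$ has one.
\end{corollary}

\begin{proof}
In the first case $H=K$ by Theorem~\ref{thm:index}. In the second, exact $\cC$-module categories are semisimple, so $H=H^0=K^0=K$ by Theorem~\ref{thm:finite}. In both cases $\cM\simeq\Coh(H/K)$ has rank one. For the last assertion, note that a fiber functor on $\cC$ gives a pair with $H=1$.
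\end{proof}

\subsection{Examples}

\begin{example}\label{ex:regular}
Let $G$ be a finite group scheme acting trivially on $\cC=\Coh(G)$, whose tensor product is convolution. Let $\cM=\Coh(G)$ be the regular module category, with $G$ acting by right translations. Then $\cM^G$ has rank one, $H=G$ and $K=1$. Hence $[H:K]=\FPdim(\cC)$, and the divisibility in Theorem~\ref{thm:index} is sharp. If $G$ is not reduced, then $\cM$ is not semisimple, and by uniqueness no semisimple indecomposable module category gives this fiber functor. So the semisimplicity condition of~\cite{GGM} cannot be retained for group schemes.
\end{example}

\begin{example}\label{ex:torus}
Suppose that $q\in\ku^\times$ is not a root of unity. The quantum torus $\Gamma=\ku\langle x^{\pm1},y^{\pm1}\rangle/(xy-qyx)$ is a central simple Galois $\Gm^2$-algebra. For $\cC=\VecCat$ and $G=\Gm^2$, it gives a fiber functor with $H=K=G$ and $\cM=\Mod(\Gamma)$. This category has a single point and is not generated by objects of finite length.

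The same functor can be viewed as a fiber functor on $\cC^G$ for the trivial action of $G=\Gm$ on $\cC=\Rep(\Gm)$. Then $\cM=\Mod_\cC(\Gamma)\simeq\Mod(\ku[x^{\pm1}])$, where $\Gamma$ is graded by the degree in $y$. Now $H=\Gm$ and $K=1$, so Theorem~\ref{thm:index}(1) fails for infinite $\cC$.
\end{example}

\begin{example}
Let $\operatorname{char}\ku=0$, and let $G$ be a simple algebraic group with Lie algebra $\mathfrak g$. Let $q$ be a root of unity of odd order $l$, prime to the determinant of the Cartan matrix, and to $3$ in type $G_2$. The category of finite-dimensional $\cO_q(G)$-comodules is $\Rep(\mathfrak u_q(\mathfrak g))^G$~\cite[Section~2.3]{DEN}. Consider a fiber functor on it whose restriction to $\Rep(G)$ is the usual one. By Corollary~\ref{cor:support}, $K=1$. By Theorem~\ref{thm:index}, the functor factors through the finite tensor category $\Rep(\mathfrak u_q(\mathfrak g))^H$, for a finite subgroup $H\subset G$ whose order divides $l^{\dim\mathfrak g}$.
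\end{example}

\end{document}
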